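\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\At}{\operatorname{At}}

\begin{document}

\title[Rationally connected manifolds with nef anticanonical bundle]{Deformations of rationally connected manifolds with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32G05; Secondary 14D15, 14B07, 14M22, 14J30}
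\keywords{Deformations of complex structures, Kuranishi spaces, Nef anticanonical bundles, Rationally connected manifolds, Murphy's law}

\begin{abstract}
We show that the unobstructedness theorems for Calabi-Yau and weak Fano manifolds do not extend to rationally connected manifolds with nef anticanonical bundle. There is a rational threefold with globally generated anticanonical bundle whose Kuranishi space is reducible. Moreover, every singularity of finite type over $\Z$ occurs, up to a smooth factor, as the Kuranishi space of a rational manifold $X$ such that $-K_X$ is nef of numerical dimension $\dim X-1$.

As an application, we obtain simply connected projective manifolds of semipositive Ricci curvature whose Kuranishi spaces are non-reduced and have arbitrarily many components. We also observe that a projective manifold with semiample anticanonical bundle can be obstructed only if the general fiber of its anticanonical fibration is irregular.
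\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The Kuranishi space of a Calabi-Yau manifold is smooth, by the theorem of F. Bogomolov \cite{Bo}, G. Tian \cite{Ti} and A. Todorov \cite{To}. Z. Ran \cite{Ra} and Y. Kawamata \cite{Ka} gave algebraic proofs, and the result remains true when the canonical bundle is torsion \cite{Ra}. For Fano manifolds smoothness follows from the Kodaira-Nakano vanishing theorem. T. Minagawa \cite{Mi} treated weak Fano threefolds, and T. Sano \cite{Sa} proved in every dimension that a projective manifold is unobstructed if its anticanonical bundle is nef and big. In this paper we study the class which contains all of these, namely the projective manifolds with nef anticanonical bundle.

Some restriction is needed, because K. Kodaira and D. Spencer \cite{KS} found that the product of $\PP^1$ with a two-dimensional torus is obstructed. Their obstruction is built from $H^1(\OO)$ of the torus. By the structure theorem of J. Cao and A. H\"oring \cite{CH}, a simply connected projective manifold with nef anticanonical bundle is the product of a manifold with trivial canonical bundle and a rationally connected manifold. So the question left open by the above results is the following.
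\begin{quote}
\emph{Does every rationally connected projective manifold with nef anticanonical bundle have unobstructed deformations?}
\end{quote}

Throughout this paper, $\Kur(X)$ denotes the Kuranishi space of a projective manifold $X$ over $\C$. If $-K_X$ is nef, its numerical dimension $\nu(-K_X)$ is the largest integer $\nu$ with $c_1(X)^\nu\neq 0$ in real cohomology. Sano's theorem is the case $\nu(-K_X)=\dim X$.

The answer to the question is affirmative for surfaces (Remark \ref{surfaces}). Our first main theorem shows that it is negative in dimension three, even if $-K_X$ is globally generated.

\begin{thm}[=Theorem \ref{threefold}]\label{0threefold}
There is a rational projective threefold $X$ such that $-K_X$ is globally generated, $\nu(-K_X)=2$, and
$$\Kur(X)\cong(\{z_1z_2=0\},0)\subset(\C^{11},0).$$
\end{thm}

The threefold is the blow-up of $S\times\PP^1$ along two copies of one smooth fiber of a rational elliptic surface $S$.

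The second main theorem says that no weaker form of unobstructedness holds either. In the terminology of R. Vakil \cite{Va}, Murphy's law holds as soon as the numerical dimension drops by one.

\begin{thm}[=Theorem \ref{murphy}]\label{0murphy}
Let $\mathsf{Z}$ be a scheme of finite type over $\Z$ and let $z\in\mathsf{Z}(\C)$. Then there is a rational projective manifold $X$ such that $-K_X$ is nef,
$$\nu(-K_X)=\dim X-1,$$
and $\Kur(X)$ has the same singularity type as $(\mathsf{Z}_\C,z)$. One can take $X$ to be an arbitrarily small deformation of a rational manifold with globally generated anticanonical bundle.
\end{thm}

Roughly speaking, the manifolds in Theorem \ref{0murphy} are projectivizations of iterated extensions of line bundles. Two kinds of extension classes are compatible with the nefness of $-K_X$. One comes from $H^1(\PP^1,\OO(-2))$, and the other from the fibers of an elliptic fibration. Their cup product is nonzero and gives bilinear obstruction equations. By twisting with exceptional divisors on auxiliary Fano manifolds, we can prescribe which terms occur in these equations, and so obtain the incidence relations of any configuration of points and lines in the plane. The reduction to such configurations is Mn\"ev's universality theorem \cite{Mn,La}. We use it as Vakil \cite{Va} did for deformation spaces and S. Payne \cite{Pa} did for toric vector bundles. Without a positivity assumption, obstructed rational manifolds were known before. For instance, N. Ilten and C. Turo \cite{IT} found an obstructed toric threefold by computing a cup product.

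We then turn to manifolds with semiample anticanonical bundle. The construction behind Theorem \ref{0murphy} yields:

\begin{cor}[=Corollary \ref{ricci}]\label{0ricci}
For every $N\geq1$ there is a rational projective manifold $X$ with globally generated anticanonical bundle such that $\Kur(X)$ is non-reduced and has at least $N$ irreducible components. This manifold is simply connected and carries a K\"ahler metric of semipositive Ricci curvature.
\end{cor}

The anticanonical fibrations of these manifolds have elliptic curves as general fibers. Irregular fibers are in fact necessary for an obstruction. This follows by combining Sano's argument with the unobstructedness of pluri-anticanonical pairs \cite{KKP,Sa,Ia} and J. Koll\'ar's torsion-freeness theorem \cite{Ko}.

\begin{prop}[=Proposition \ref{regular}]\label{0regular}
Let $X$ be a projective manifold with semiample anticanonical bundle. If the general fiber $F$ of its anticanonical fibration satisfies $H^1(F,\OO_F)=0$, then $X$ is unobstructed.
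\end{prop}

In particular, the numerical dimension in Theorem \ref{0threefold} is the only possible one.

\begin{cor}[=Corollary \ref{nu}]\label{0nu}
A rationally connected projective threefold $X$ with $-K_X$ semiample and $\nu(-K_X)\neq2$ is unobstructed.
\end{cor}

Section \ref{sec1} collects the facts on deformation functors and singularity types that we need. Theorems \ref{0threefold} and \ref{0murphy} are proved in Section \ref{sec2}. Section \ref{sec3} contains the results on semiample anticanonical bundles.

\section{Deformation functors and singularity types}\label{sec1}

In this section we fix the notation and recall some standard results. A general reference is \cite{Se}.

For a projective manifold $X$, let $\Def_X$ be its deformation functor on local Artin $\C$-algebras. The completed local ring of $\Kur(X)$ is a hull of $\Def_X$. A family $\mathcal X\to T$ with fiber $X$ over $t$ is called \emph{versal at $t$} if the induced morphism of functors $(T,t)\to\Def_X$ is smooth.

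\begin{defn}[cf. \cite{Va}]
Two germs of complex spaces have the same \emph{singularity type} if their completed local rings become isomorphic after finitely many formal variables are adjoined to each of them.
\end{defn}

Thus $(T,t)$ has the singularity type of $\Kur(X)$ whenever the family is versal at $t$. We will use the openness of versality.

\begin{thm}[\cite{Bi,Fl}]\label{open}
If a smooth proper family over a complex space is versal at one point, then it is versal at all nearby points.
\end{thm}

A surjection $A'\to A$ of local Artin algebras is \emph{small} if its kernel $J$ is annihilated by the maximal ideal of $A'$. Suppose that a deformation $Y_A$ of a manifold $Y$ lifts to $A'$. Then $J\otimes H^1(Y,T_Y)$ acts transitively on the liftings, taken up to isomorphisms which restrict to the identity of $Y_A$. This gives the next lemma.

\begin{lemma}\label{complete}
Let $\mathcal Y\to B$ be a smooth projective family over a smooth base, whose Kodaira-Spencer map at $0\in B$ is surjective. Let $A'\to A$ be small and let $\beta$ be an $A$-point of $(B,0)$. Then every lifting of $Y_\beta$ to $A'$ is isomorphic, as a lifting, to $Y_{\beta'}$ for some $A'$-point $\beta'$ over $\beta$.
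\end{lemma}

Recall also the \emph{smoothness criterion} \cite[Section 2.3]{Se}: a morphism of deformation functors is smooth if it is surjective on tangent spaces and injective on compatible obstruction spaces. We need two well-known consequences of it (compare \cite{Ho}).

\begin{lemma}\label{blowup}
Let $Z$ be a closed submanifold of codimension at least two in a projective manifold $Y$, and let $\pi:X\to Y$ be the blow-up along $Z$. Put
$$T_Y\langle Z\rangle=\ker(T_Y\to N_{Z/Y}).$$
Then $H^q(X,T_X)=H^q(Y,T_Y\langle Z\rangle)$ for all $q$, and blowing up defines a smooth morphism $\Def_{(Y,Z)}\to\Def_X$.
\end{lemma}

\begin{proof}
Let $E$ be the exceptional divisor. There is an exact sequence
$$0\to T_X\to\pi^*T_Y\to\pi^*N_{Z/Y}/\OO_E(E)\to0.$$
The derived direct images of its last two terms are $T_Y$ and $N_{Z/Y}$. Hence $R\pi_*T_X=T_Y\langle Z\rangle$. The groups $H^1$ and $H^2$ of $T_Y\langle Z\rangle$ are the tangent space and an obstruction space of $\Def_{(Y,Z)}$, so the smoothness criterion applies.
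\end{proof}

We write $\PP(V)$ for the bundle of one-dimensional quotients of a vector bundle $V$.

\begin{lemma}\label{bundle}
Let $V$ be a vector bundle on a projective manifold $Y$ with $H^2(Y,\OO_Y)=0$. Then projectivization defines a smooth morphism $\Def_{(Y,V)}\to\Def_{\PP(V)}$.
\end{lemma}

\begin{proof}
Let $0\to\End V\to\At(V)\to T_Y\to0$ be the Atiyah sequence. The groups $H^1$ and $H^2$ of $\At(V)$ are the tangent space and an obstruction space of $\Def_{(Y,V)}$, see \cite{IM}. For the projection $\pi:\PP(V)\to Y$ one has $R\pi_*T_{\PP(V)}=\At(V)/\OO_Y$. Since $H^2(Y,\OO_Y)=0$, the map $\At(V)\to\At(V)/\OO_Y$ is surjective on $H^1$ and injective on $H^2$.
\end{proof}

Finally, let $P,Q$ be finite sets and let $\Gamma\subset P\times Q$. The \emph{incidence scheme}
$$I_\Gamma\subset(\PP^2)^P\times(\PP^{2\vee})^Q$$
is the closed subscheme of all collections of points $p_i$ and lines $\ell_j$ which satisfy the equations $\ell_j(p_i)=0$ for $(i,j)\in\Gamma$.

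\begin{thm}[\cite{Mn,La}, see {\cite[Section 3]{Va}}]\label{mnev}
Let $\mathsf Z$ be a scheme of finite type over $\Z$ and let $z\in\mathsf Z(\C)$. Then some point of some incidence scheme $I_\Gamma$, with $P$ and $Q$ non-empty, has the singularity type of $(\mathsf Z_\C,z)$.
\end{thm}

The references also impose open conditions on the configuration and remove the action of $\mathrm{PGL}_3$ by fixing four of its points. Neither operation changes singularity types.

\section{Two constructions of obstructed manifolds}\label{sec2}

In this section we prove the two main theorems. The two subsections are independent of each other.

\subsection{A threefold with reducible Kuranishi space}

Take the pencil of plane cubics through eight general points $p_1,\dots,p_8$. It has a ninth base point $p_9$, and any two of its members meet transversally at these nine points. Let $c_1,c_2$ be a basis of the pencil such that $\{c_1=0\}$ is smooth, and let $S$ be the blow-up of $\PP^2$ at $p_1,\dots,p_9$. We regard $c_1,c_2$ as sections of $-K_S$ without common zeros. Then
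$$F=\{c_1=0\}\subset S$$
is an elliptic curve with trivial normal bundle. Put
$$Y=S\times\PP^1,\qquad Z=F\times\{0,\infty\}.$$

\begin{thm}\label{threefold}
Let $X$ be the blow-up of $Y$ along $Z$. Then $X$ is rational, $-K_X$ is globally generated, $\nu(-K_X)=2$, and
$$\Kur(X)\cong(\{z_1z_2=0\},0)\subset(\C^{11},0).$$
\end{thm}

\begin{proof}
Rationality is clear. Let $x,y$ be homogeneous coordinates on $\PP^1$ vanishing at $0$ and $\infty$. The four sections
\begin{equation}\label{four}
c_1x^2,\quad c_1xy,\quad c_1y^2,\quad c_2xy
\end{equation}
of $-K_Y$ generate the ideal $(c_1,c_2xy)$. This is the ideal $(c_1,xy)$ of $Z$, because $c_2$ has no zero on $F$. Since $Z$ has codimension two, these sections generate $\OO_X(-K_X)$. They map $X$ onto a quadric cone in $\PP^3$, so $\nu(-K_X)=2$.

Let $(B,0)$ be the smooth ten-dimensional germ which parametrizes the positions of $p_5,\dots,p_9$, with $p_1,\dots,p_4$ fixed. Let $S_\beta$, $\beta\in B$, be the corresponding blow-ups. By Lemma \ref{blowup},
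$$H^0(S,T_S)=0,\qquad H^1(S,T_S)=\Big(\bigoplus_{i=1}^9T_{p_i}\PP^2\Big)\Big/H^0(\PP^2,T_{\PP^2})=T_0B.$$
The K\"unneth formula gives $H^1(Y,T_Y)=H^1(S,T_S)$. Hence Lemma \ref{complete} applies to the family $S_\beta\times\PP^1$.

We next describe the deformations of $F$. The cubics through $p_1(\beta),\dots,p_8(\beta)$ form a vector bundle of rank two on $B$. Extend $c_1,c_2$ to a frame $c_1(\beta),c_2(\beta)$ of this bundle which does not depend on $p_9(\beta)$. In an affine chart around $p_9$, set
$$\delta_k(\beta)=c_k(\beta)\big(p_9(\beta)\big),\qquad k=1,2.$$
The differentials of $\delta_1,\delta_2$ in the directions of $p_9$ are $dc_1(p_9)$ and $dc_2(p_9)$. These are independent by transversality. So $\delta_1,\delta_2$ are part of a coordinate system on $(B,0)$.

Let $\beta$ be an $A$-point of $(B,0)$. Since $H^1(S,\OO_S)=0$, any deformation of $F$ inside $S_\beta$ is a relative anticanonical divisor. It is therefore given by a cubic over $A$ through the nine sections. Up to a unit this cubic is $c_1(\beta)+uc_2(\beta)$, for a unique element $u$ of the maximal ideal of $A$, and the only condition on $u$ is
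\begin{equation}\label{delta}
\delta_1(\beta)+u\,\delta_2(\beta)=0.
\end{equation}
Denote the resulting curve by $F_u$, and consider the germ
$$T=\{(\beta,u,v)\in(B\times\C^2,0):\ \delta_1+u\delta_2=\delta_1+v\delta_2=0\}.$$
It carries the family of pairs
$$\big(S_\beta\times\PP^1,\ F_u\times\{0\}\cup F_v\times\{\infty\}\big).$$
Eliminating $\delta_1$, we find
\begin{equation}\label{node}
T\cong(\{\delta_2(u-v)=0\},0)\subset(\C^{11},0).
\end{equation}

We claim that $T\to\Def_{(Y,Z)}$ is smooth. Let $A'\to A$ be small, and let $(Y',Z')$ be a lifting of the pair defined by $(\beta,u,v)\in T(A)$. By Lemma \ref{complete} we may assume that $Y'=S_{\beta'}\times\PP^1$. Each of the two components of $Z'$ is a deformation of $F$, so its ring of global functions is $A'$. Its projection to $\PP^1$ thus factors through an $A'$-point. These two points reduce to $0$ and $\infty$ over $A$. After an automorphism of $\PP^1_{A'}$ which is the identity over $A$, they are equal to $0$ and $\infty$. By \eqref{delta}, the components are then $F_{u'}\times\{0\}$ and $F_{v'}\times\{\infty\}$ for a point $(\beta',u',v')\in T(A')$ over $(\beta,u,v)$. This proves the claim.

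By Lemma \ref{blowup}, the morphism $T\to\Def_X$ is smooth too. In view of \eqref{node}, it remains to check that $h^1(X,T_X)=11$. The same lemma gives an exact sequence
$$H^0(Y,T_Y)\to H^0(Z,N_{Z/Y})\to H^1(X,T_X)\to H^1(Y,T_Y)\to H^1(Z,N_{Z/Y}).$$
The normal bundle is trivial of rank two, so the second space has dimension four. The first space is $H^0(\PP^1,T_{\PP^1})$, and its image has dimension two. The kernel of the last map consists of the first order deformations of $Y$ to which $Z$ lifts. By \eqref{delta} this is the hyperplane $d\delta_1=0$, of dimension nine. Hence $h^1(X,T_X)=2+9=11$.
\end{proof}

On the component $\delta_1=\delta_2=0$ the surface stays elliptic and the two fibers move independently. On the component $u=v$ the surface loses its elliptic fibration, and the two curves must remain equal.

\begin{rem}\label{surfaces}
The dimension in Theorem \ref{threefold} is minimal. If $S'$ is a rational surface with $-K_{S'}$ nef, then $-K_{S'}$ is effective by the Riemann-Roch theorem. So
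$$H^2(S',T_{S'})^*=H^0(S',\Omega^1_{S'}\otimes K_{S'})\subset H^0(S',\Omega^1_{S'})=0.$$
On the other hand, the products $X\times\PP^{n-3}$ give examples in every dimension $n\geq3$. Indeed, $\Def_X\to\Def_{X\times\PP^{n-3}}$ is smooth by the K\"unneth formula and the smoothness criterion.
\end{rem}

\subsection{Projective bundles with prescribed Kuranishi spaces}\label{sub2}

Fix non-empty finite sets $P,Q$ and a subset $\Gamma\subset P\times Q$. Put
$$M=\{1,2,3\}\sqcup\big((P\times Q)\setminus\Gamma\big),\qquad\Sigma=P\sqcup M\sqcup Q,\qquad r=|\Sigma|.$$
The letters $i,s,j$ will always denote elements of $P,M,Q$, respectively. We give $\Sigma$ the partial order generated by the relations
\begin{align*}
&i<s<j\quad\text{for all $i,j$ and all } s\in\{1,2,3\},\\
&i<s<j\quad\text{for } s=(i,j)\notin\Gamma.
\end{align*}
In particular $i<j$ for all $i$ and $j$. Take a variable $a_{si}$ for each pair $i<s$ and a variable $b_{js}$ for each pair $s<j$. Let $R_\Gamma$ be the affine scheme defined by the quadrics
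\begin{equation}\label{quadrics}
q_{ji}:=\sum_{s:\ i<s<j}b_{js}a_{si}=0,\qquad(i,j)\in P\times Q.
\end{equation}

\begin{lemma}\label{cone}
Every singularity type which occurs on $I_\Gamma$ occurs on $R_\Gamma$ at points arbitrarily close to the origin.
\end{lemma}

\begin{proof}
Write $a_i=(a_{1i},a_{2i},a_{3i})$ and $b_j=(b_{j1},b_{j2},b_{j3})$. The equations \eqref{quadrics} read
$$b_j\cdot a_i=0\ \ \text{ for }(i,j)\in\Gamma,\qquad b_j\cdot a_i+b_{js}a_{si}=0\ \ \text{ for }s=(i,j)\notin\Gamma.$$
Let $R^\circ\subset R_\Gamma$ be the open subscheme on which all the vectors $a_i,b_j$, and all the scalars $b_{js}$ with $s\notin\{1,2,3\}$, are nonzero. On $R^\circ$, each equation of the second kind determines its variable $a_{si}$, which occurs in no other equation. Hence $(a,b)\mapsto([a_i],[b_j])$ makes $R^\circ$ a locally trivial bundle over $I_\Gamma$ whose fiber is an algebraic torus. This map is smooth and surjective. Finally $R_\Gamma$ is a cone, so any of its points can be scaled towards the origin.
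\end{proof}

We shall realize $R_\Gamma$ by deforming a sum of line bundles on a product of three kinds of manifolds. One kind is $\PP^1$, and the next two lemmas describe the other two.

\begin{lemma}\label{fano}
Let $Z$ be the blow-up of $\PP^{2r+1}$ along a linear subspace of codimension $r+2$. Let $E$ be the exceptional divisor and $H$ the pull-back of a hyperplane. Then:
\begin{enumerate}
\item $H$ and $H-E$ are globally generated, and $-K_Z=(r+1)H+(r+1)(H-E)$ is ample;
\item $H^0(Z,\OO(E))=\C$, $H^q(Z,\OO(E))=0$ for $q>0$, and $H^q(Z,\OO(-E))=0$ for all $q$;
\item $H^1(Z,T_Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The systems $|H|$ and $|H-E|$ embed $Z$ as the graph of a linear projection, and $K_Z=-(2r+2)H+(r+1)E$. This gives (1). The sheaf $\OO_E(E)$ has no cohomology, and $H^*(Z,\OO_Z)\to H^*(E,\OO_E)$ is an isomorphism, both sides being $\C$ in degree zero. This gives (2). The normal bundle of a linear subspace has no higher cohomology, and all its sections come from vector fields on $\PP^{2r+1}$. So (3) follows from Lemma \ref{blowup}.
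\end{proof}

Put $k=2|Q|+2\geq4$. Let $W\subset\PP^k\times\PP^2$ be a smooth hypersurface of bidegree $(2,3)$, and let $L=\OO_W(2,0)$. The projection $W\to\PP^k$ is a fibration in plane cubics. Let $B$ be an affine Zariski neighborhood of the equation $\beta_0$ of $W$ in $H^0(\OO(2,3))$, over which the universal hypersurface $\mathcal W\to B$ is smooth.

\begin{lemma}\label{elliptic}
\begin{enumerate}
\item $W$ is rational and $-K_W=\OO_W(k-1,0)$.
\item $H^0(W,L)=H^0(\PP^k,\OO(2))$, $H^1(W,L)=\C$, and $H^q(W,L)=0$ for $q\geq2$. A generator of $H^1(W,L)$ extends to a class in $H^1(\mathcal W,\OO(2,0))$.
\item The Kodaira-Spencer map of $\mathcal W\to B$ at $\beta_0$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fiber of $W\to\PP^2$ is a smooth quadric in at least five variables over the $C_2$ field $\C(\PP^2)$. It has a rational point by the Tsen-Lang theorem, so it is rational. The formula for $K_W$ is adjunction.

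Assertion (2) follows from the sequence
$$0\to\OO(0,-3)\to\OO(2,0)\to L\to0,$$
from the same sequence over $B$, and from $H^2(\PP^2,\OO(-3))=\C$.

For (3), let $\mathcal T$ be the tangent bundle of $\PP^k\times\PP^2$. The sheaves $\OO_{\PP^k}(-2)$ and $T_{\PP^k}(-2)$ have no cohomology, so neither has $\mathcal T(-2,-3)$. Therefore $H^1(W,\mathcal T|_W)=H^1(\mathcal T)=0$, and $H^0(W,\OO_W(2,3))\to H^1(W,T_W)$ is surjective. Every section of $\OO_W(2,3)$ extends to $\PP^k\times\PP^2$.
\end{proof}

Take a copy $\PP^1_i$ of the projective line for each $i\in P$, and a copy $(Z_\alpha,H_\alpha,E_\alpha)$ of $(Z,H,E)$ for each $\alpha\in\Sigma$. Set
$$Y=W\times\prod_{i\in P}\PP^1_i\times\prod_{\alpha\in\Sigma}Z_\alpha .$$
Let $\mathcal Y\to B$ be the family obtained by replacing $W$ with $\mathcal W$. All the factors are rational, so $H^q(Y,\OO_Y)=0$ for $q>0$. By Lemma \ref{fano}(3) and the K\"unneth formula, $H^1(Y,T_Y)=H^1(W,T_W)$. Hence Lemma \ref{complete} applies to $\mathcal Y\to B$.

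We omit pull-backs from the notation. For $\sigma\in\Sigma$ put $D_\sigma=\sum_{\alpha\leq\sigma}E_\alpha$, and define line bundles on $Y$, and on $\mathcal Y$, by
\begin{equation}\label{lines}
L_i=\OO(D_i)\otimes\OO_{\PP^1_i}(2),\qquad L_s=\OO(D_s),\qquad L_j=\OO(D_j)\otimes L.
\end{equation}
Let
$$V_0=\bigoplus_{\sigma\in\Sigma}L_\sigma .$$
If $\sigma\leq\tau$, then $D_\tau-D_\sigma$ is effective. Its canonical section $\epsilon_{\tau\sigma}$ is the product of fixed equations of the divisors $E_\alpha$ that it contains. Thus
\begin{equation}\label{eps}
\epsilon_{js}\epsilon_{si}=\epsilon_{ji}\qquad\text{for }i<s<j.
\end{equation}

Choose a cover $\{U_\mu\}$ of $\mathcal Y$ by products of affine open subsets of the factors. Let $\zeta^i=(\zeta^i_{\mu\nu})$ be the pull-back of a \v Cech cocycle which generates $H^1(\PP^1_i,\OO(-2))$. Let $\eta=(\eta_{\mu\nu})$ be the pull-back of a cocycle on $\mathcal W$ representing the class in Lemma \ref{elliptic}(2).

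\begin{lemma}\label{ext}
The space $H^1(Y,\End V_0)$ is the direct sum of the spaces
\begin{align*}
H^1(Y,L_s\otimes L_i^{-1})&=\C\cdot\epsilon_{si}[\zeta^i]&&(i<s),\\
H^1(Y,L_j\otimes L_s^{-1})&=\C\cdot\epsilon_{js}[\eta]&&(s<j),\\
H^1(Y,L_j\otimes L_i^{-1})&=H^0(\PP^k,\OO(2))\cdot\epsilon_{ji}[\zeta^i]&&(i\in P,\ j\in Q).
\end{align*}
The classes $\epsilon_{ji}[\eta]\cup[\zeta^i]\in H^2(Y,L_j\otimes L_i^{-1})$ form a basis of $H^2(Y,\End V_0)$.
\end{lemma}

\begin{proof}
If $\sigma\not\leq\tau$, then the factor of $L_\tau\otimes L_\sigma^{-1}$ on $Z_\sigma$ is $\OO(-E_\sigma)$. By Lemma \ref{fano}(2), this line bundle has no cohomology. If $\sigma\leq\tau$, then its factor on each $Z_\alpha$ is $\OO$ or $\OO(E_\alpha)$. These factors together contribute only the line $\C\epsilon_{\tau\sigma}$ in degree zero. The remaining factor is
$$\OO,\qquad\OO_{\PP^1_i}(-2),\qquad L,\qquad L\otimes\OO_{\PP^1_i}(-2),$$
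according as $\sigma=\tau$ or $(\sigma,\tau)$ equals $(i,s)$, $(s,j)$, $(i,j)$. Now apply Lemma \ref{elliptic}(2) and the K\"unneth formula.
\end{proof}

Consider the affine scheme
$$T=B\times R_\Gamma\times H^0(\PP^k,\OO(2))^{P\times Q},$$
with points $t=(\beta,a,b,c)$ and base point $o=(\beta_0,0,0,0)$. On the pull-back of $U_\mu\cap U_\nu$ to $\mathcal Y\times_BT$, define a unipotent automorphism of $V_0$ by
\begin{equation}\label{gluing}
g_{\mu\nu}=1+\sum_{i<s}a_{si}\epsilon_{si}\zeta^i_{\mu\nu}+\sum_{s<j}b_{js}\epsilon_{js}\eta_{\mu\nu}+\sum_{i,j}c_{ji}\epsilon_{ji}\zeta^i_{\mu\nu}.
\end{equation}
The terms of the three sums are maps $L_i\to L_s$, $L_s\to L_j$ and $L_i\to L_j$, respectively. The only nonzero compositions of two such terms are of the form $L_i\to L_s\to L_j$. Since $\zeta^i$ and $\eta$ are cocycles, \eqref{eps} gives, for arbitrary values of the variables,
\begin{equation}\label{defect}
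g_{\mu\nu}g_{\nu\rho}-g_{\mu\rho}=\sum_{i,j}q_{ji}(a,b)\,\epsilon_{ji}\,\eta_{\mu\nu}\zeta^i_{\nu\rho}.
\end{equation}
The right hand side vanishes on $T$. So gluing the restrictions of $V_0$ by the $g_{\mu\nu}$ produces a vector bundle on $\mathcal Y\times_BT$. We denote its fiber over $t$ by $V_t$, and put
$$X_t=\PP(V_t).$$
These manifolds form a smooth projective family $\mathcal X\to T$, with $X_o=\PP(V_0)$.

\begin{prop}\label{versal}
The family $\mathcal X\to T$ is versal at $o$.
\end{prop}

\begin{proof}
By Lemma \ref{bundle}, it suffices to show that $(T,o)\to\Def_{(Y,V_0)}$ is smooth. Let $A'\to A$ be small with kernel $J$. Let $t=(\beta,a,b,c)$ be an $A$-point of $(T,o)$, and let $(Y',V')$ be a lifting of $(Y_\beta,V_t)$ to $A'$. By Lemma \ref{complete} we may assume that $Y'=Y_{\beta'}$.

Lift $a,b,c$ arbitrarily to $a',b',c'$ with entries in $A'$. Then $q_{ji}(a',b')\in J$. Formula \eqref{gluing} with these entries lifts the gluing maps of $V_t$ to $Y'$. By \eqref{defect}, the obstruction to lifting the bundle $V_t$ to $Y'$ is the class
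$$\sum_{i,j}q_{ji}(a',b')\otimes\epsilon_{ji}[\eta]\cup[\zeta^i]\in J\otimes H^2(Y,\End V_0).$$
This class vanishes because $V'$ exists. By Lemma \ref{ext}, every $q_{ji}(a',b')$ is zero. Hence $t'=(\beta',a',b',c')$ is an $A'$-point of $T$.

Now $V'$ and $V_{t'}$ are two liftings of $V_t$ to $Y'$. They differ by an element of $J\otimes H^1(Y,\End V_0)$. By Lemma \ref{ext} and \eqref{gluing}, every such element is obtained by adding to $(a',b',c')$ a vector with entries in $J$. This addition does not change $q_{ji}(a',b')$, since $q_{ji}$ is quadratic and the maximal ideal of $A'$ annihilates $J$. After this correction, $V'$ is isomorphic to $V_{t'}$ as a lifting of $V_t$.
\end{proof}

It remains to compute the anticanonical bundle.

\begin{prop}\label{nef}
For every point $t\in T(\C)$, the manifold $X_t$ is rational, $-K_{X_t}$ is nef, and $\nu(-K_{X_t})=\dim X_t-1$. Moreover, $-K_{X_o}$ is globally generated.
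\end{prop}

\begin{proof}
The manifold $X_t$ is a projective bundle $\pi:X_t\to Y_\beta$ over a rational manifold, so it is rational. Put
$$N=\OO\Big(\sum_{\alpha\in\Sigma}(H_\alpha-E_\alpha)\Big).$$
The factor of $L_\sigma\otimes N$ on $Z_\alpha$ is $\OO(H_\alpha)$ if $\alpha\leq\sigma$, and $\OO(H_\alpha-E_\alpha)$ otherwise. By \eqref{lines}, every $L_\sigma\otimes N$ is therefore globally generated.

Let $\xi$ be the tautological class of $\PP(V_t\otimes N)=X_t$. Then
\begin{equation}\label{canonical}
-K_{X_t}=r\xi+\pi^*G,\qquad G=-K_{Y_\beta}-\det(V_t\otimes N).
\end{equation}
The bundle $V_t$ has a filtration with graded pieces $L_\sigma$, so we can compute $G$ factor by factor. On $\PP^1_i$ it has degree $2-2=0$. On $W_\beta$ it is $\OO(k-1-2|Q|,0)=\OO(1,0)$. On $Z_\alpha$ it is
$$(r+1-u_\alpha)H_\alpha+(u_\alpha+1)(H_\alpha-E_\alpha),\qquad u_\alpha=|\{\sigma:\sigma\geq\alpha\}|\leq r.$$
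Thus $G$ is globally generated. The bundle $V_t\otimes N$ is an iterated extension of nef line bundles, so it is nef. By \eqref{canonical}, $-K_{X_t}$ is nef. At $t=o$ the bundle $V_0\otimes N$ is globally generated, and hence so is $-K_{X_o}$.

The scheme $T$ is connected, and the vanishing of a power of $c_1$ is invariant under deformation. So it suffices to compute $\nu(-K_{X_o})$. Let
$$p:Y\to\bar Y=\PP^k\times\prod_i\PP^1_i\times\prod_\alpha Z_\alpha$$
be the projection. It is surjective, and $\dim\bar Y=\dim Y-1$. We have $L_\sigma=p^*\bar L_\sigma$ for line bundles $\bar L_\sigma$ on $\bar Y$. By Lemmas \ref{fano}(1) and \ref{elliptic}(1), $-K_Y=p^*\bar A$ for an ample divisor $\bar A$.

Let $\bar\pi:\bar X=\PP(\bigoplus_\sigma\bar L_\sigma)\to\bar Y$, and let $\Delta\subset\bar X$ be the sum of the $r$ coordinate hyperplane subbundles. Then $\Delta\sim-K_{\bar X/\bar Y}$ and $X_o=\bar X\times_{\bar Y}Y$. Hence $-K_{X_o}$ is the pull-back of $\Delta+\bar\pi^*\bar A$. The divisor $\Delta$ is effective and $\bar\pi$-ample. So for small rational $\varepsilon>0$,
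$$\Delta+\bar\pi^*\bar A=(1-\varepsilon)\Delta+(\varepsilon\Delta+\bar\pi^*\bar A)$$
is the sum of an effective and an ample $\mathbb Q$-divisor, and is big. It follows that $\nu(-K_{X_o})=\dim\bar X=\dim X_o-1$.
\end{proof}

Combining these results, we obtain the second main theorem.

\begin{thm}\label{murphy}
Let $\mathsf Z$ be a scheme of finite type over $\Z$ and let $z\in\mathsf Z(\C)$. Then there is a rational projective manifold $X$ with $-K_X$ nef and $\nu(-K_X)=\dim X-1$, such that $\Kur(X)$ has the singularity type of $(\mathsf Z_\C,z)$. One can take $X$ to be an arbitrarily small deformation of a rational manifold with globally generated anticanonical bundle.
\end{thm}

\begin{proof}
Choose $\Gamma$ by Theorem \ref{mnev}, and form the family $\mathcal X\to T$. By Proposition \ref{versal} and Theorem \ref{open}, it is versal at every point of a neighborhood of $o$. The scheme $T$ is the product of $R_\Gamma$ with a smooth variety. By Lemma \ref{cone}, there are points $t$ arbitrarily close to $o$ at which $T$ has the singularity type of $(\mathsf Z_\C,z)$. For such a point, $\Kur(X_t)$ has this singularity type as well. The other assertions follow from Proposition \ref{nef}.
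\end{proof}

\section{Applications to semiample anticanonical bundles}\label{sec3}

Throughout this section, $X$ is a projective manifold whose anticanonical bundle is semiample. Its \emph{anticanonical fibration} is the morphism $f:X\to X'$ onto a normal projective variety such that $f_*\OO_X=\OO_{X'}$ and $-mK_X=f^*A$, for some $m>0$ and some ample divisor $A$.

\subsection{Manifolds of semipositive Ricci curvature}

The Kuranishi space of the central fiber $X_o$ of Subsection \ref{sub2} inherits the singularities of all its neighbors.

\begin{cor}\label{ricci}
For every $N\geq1$ there is a rational projective manifold $X$ with globally generated anticanonical bundle such that $\Kur(X)$ is non-reduced and has at least $N$ irreducible components. This manifold is simply connected and carries a K\"ahler metric of semipositive Ricci curvature.
\end{cor}

\begin{proof}
Let $\mathsf Z$ be a subscheme of an affine space defined by monomials, whose germ at the origin is non-reduced and has $N$ components of pairwise different dimensions. Choose $\Gamma$ for this germ by Theorem \ref{mnev}. By Lemma \ref{cone}, the scheme $R_\Gamma$ is non-reduced and has components of $N$ different dimensions. Since $R_\Gamma$ is a cone, its germ at the origin has the same two properties. By Proposition \ref{versal}, this germ has the singularity type of $\Kur(X_o)$.

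Take $X=X_o$. It is rational, hence simply connected, and $-K_X$ is globally generated by Proposition \ref{nef}. So $2\pi c_1(X)$ contains a semipositive closed $(1,1)$-form. By Yau's theorem \cite{Ya}, this form is the Ricci form of a K\"ahler metric.
\end{proof}

\subsection{Anticanonical fibrations with regular fibers}

We need the following unobstructedness theorem for pairs. It goes back to L. Katzarkov, M. Kontsevich and T. Pantev \cite{KKP}, and proofs are given by Sano \cite{Sa} and D. Iacono \cite{Ia}.

\begin{thm}[\cite{KKP,Sa,Ia}]\label{pairs}
Let $X$ be a projective manifold and let $D\in|-mK_X|$ be a smooth divisor, where $m\geq1$. Then the functor $\Def_{(X,D)}$ is smooth.
\end{thm}

The next proof follows Sano's argument for weak Fano manifolds, with Koll\'ar's theorem supplying the required vanishing.

\begin{prop}\label{regular}
If the general fiber $F$ of $f$ satisfies $H^1(F,\OO_F)=0$, then $X$ is unobstructed.
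\end{prop}

\begin{proof}
If $X'$ is a point, then $K_X$ is torsion and the result is contained in \cite{Ra}. Assume that $\dim X'>0$.

Koll\'ar's theorem \cite[Theorem 2.1]{Ko} says that the higher direct images of the canonical sheaf of a projective manifold under a surjective morphism are torsion free. Applied to a cyclic cover, it shows that $R^qf_*\OO_X(K_X+M)$ is torsion free for every semiample divisor $M$. Taking $M=-K_X$, we see that $R^1f_*\OO_X$ is torsion free. Its rank is $h^1(F,\OO_F)=0$, so it vanishes. By the Leray spectral sequence and Serre's vanishing theorem,
\begin{equation}\label{vanish}
H^1(X,\OO_X(-lmK_X))=H^1(X',\OO_{X'}(lA))=0\qquad\text{for }l\gg0.
\end{equation}
Fix such an $l$ with $lA$ very ample, and choose a smooth divisor $D\in|-lmK_X|$.

By \eqref{vanish}, the section defining $D$ extends to every infinitesimal deformation of $X$. So every such deformation underlies a deformation of the pair $(X,D)$. By Theorem \ref{pairs}, the deformation of the pair lifts along every surjection of Artin algebras, and hence so does the deformation of $X$.
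\end{proof}

\begin{cor}\label{nu}
A rationally connected projective threefold $X$ with $-K_X$ semiample and $\nu(-K_X)\neq2$ is unobstructed.
\end{cor}

\begin{proof}
We have $\dim X'=\nu(-K_X)$, and this is positive because $X$ is uniruled. If $\dim X'=3$, then $F$ is a point. Suppose that $\dim X'=1$. Then $-K_X\equiv aF$ for some $a>0$, the normal bundle of $F$ is trivial, and $K_F$ is torsion. The Riemann-Roch theorem gives
$$24=24\chi(X,\OO_X)=c_1(X)c_2(X)=a\,c_2(F).$$
Thus $c_2(F)>0$, so $F$ is a K3 or an Enriques surface. In all cases $H^1(F,\OO_F)=0$, and Proposition \ref{regular} applies.
\end{proof}

\end{document}
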